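# The Complexity of Parameterized Safety on Every Family of Topologies

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the safety problem for parameterized Boolean programs over arbitrary families of topologies in which nodes reach their neighbours through unary functions. One number attached to the family, its *rank*, determines the complexity. Safety is in P for rank 0, EXPSPACE-complete for rank 1, and $\mathbf F_{\omega\cdot2}$-complete for rank 2. For finite rank $k\ge3$ it is $\mathbf F_{\Omega_{k-1}}$-complete, where $\Omega_j$ is a tower of $j$ omegas, and for infinite rank it is undecidable. Universally quantified invariants prove all safe programs exactly when the rank is finite. The family need not be homogeneous, have a limit, or be computable. The main ingredient is an extension of Rackoff's bound to networks of infinite-state, well-structured threads. It also gives the exact complexity of nested counter systems of every fixed order $k\ge3$.

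## 1 Introduction

A parameterized program runs a fixed piece of code on the nodes of a network whose shape, the *topology*, ranges over an infinite family. It is safe if no node fails an assertion in any member of the family. Safety is undecidable in general, even for finite-state nodes [2], but it is decidable on stars [11]. This paper determines which families admit verification, and at what cost.

We work in the model of Cheng and Farzan [6]. A topology is a logical structure, and a node accesses the variables in the substructure it generates. They decide safety of Boolean programs when the family has a limit structure that is homogeneous, effective and well-quasi-ordered. These are sufficient conditions, and they come with no bound on running time.

We replace them by a graph parameter. Join each node to its images under the functions of the topology. If the resulting graphs contain arbitrarily long paths, the family has *rank* $\infty$. Otherwise its rank is the largest $k$ such that all trees of height $k$ occur as minors. Write $\Omega_1=\omega$ and $\Omega_{j+1}=\omega^{\Omega_j}$, and let $\mathbf F_\alpha$ denote the fast-growing complexity classes [21]. Our main result (Theorem 4.3) is the following classification.

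| Rank | Complexity of safety |
|---|---|
| $0$ | in P |
| $1$ | EXPSPACE-complete |
| $2$ | $\mathbf F_{\omega\cdot2}$-complete |
| $3\le k<\infty$ | $\mathbf F_{\Omega_{k-1}}$-complete |
| $\infty$ | undecidable |

Rank also governs proofs. The universally quantified invariants of [6] are complete for Boolean programs exactly on the families of finite rank (Theorem 6.1).

The argument has two parts. We first show that verification on *any* family of rank $k$ is equivalent to coverability for systems that rewrite trees of height $k$ (Theorem 5.3). These are the nested counter systems of Decker and Thoma [7].

The second part determines the complexity of these systems. For $k\ge3$, they are $\mathbf F_{\Omega_{k-1}}$-hard [7]. To our knowledge, the best upper bound was $\mathbf F_{\Omega_k}$, due to Balasubramanian and Schmidt [3], who also show that it is exact when resets are allowed. We prove that without resets the *lower* bound is exact (Theorem 7.4).

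The usual analysis cannot give this, because it bounds bad sequences of configurations, and configurations are trees of height $k$. We view the subtrees below the root as threads and the root as their controller. For arbitrary well-structured threads, we show that shortest runs are controlled by bad sequences of *tuples* of thread states, instead of unbounded multisets (Theorem 7.2). This removes one exponent from the ordinal. It applies to other infinite-state threads too: unboundedly many lossy channel machines around a controller lie in the same complexity class as a single machine (Corollary 7.5).

The lower bounds for tree rewriting and its complexity for $k\le2$ are known results, which we transfer. The new contributions are Theorem 7.2, the upper bounds it yields, and the classification of all families.

## 2 An Example Family

The convolution program of [6, §2] runs on forests. An output cell collects values from $n$ intermediate cells, and each of those collects values from $n$ input cells. Every transfer is made by a process linked to the two cells involved. Paths are short, and the trees branch without bound at two levels. The rank is 2, so safety over these forests is $\mathbf F_{\omega\cdot2}$-complete.

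Three variations show what the classification responds to.

- Keep only the forests whose branching factor lies in some infinite set, even an undecidable one. The rank is still 2.
- Add a global variable that every process may access. This joins the trees under one root and raises the rank to 3. Safety becomes $\mathbf F_{\omega^\omega}$-complete, whereas the usual analysis gives only membership in $\mathbf F_{\omega^{\omega^\omega}}$.
- Let each lowest process also read the input cell of its right sibling. Long paths appear, and safety is undecidable.

## 3 Background

**Trees and orders.** Trees are rooted, unordered and, unless stated otherwise, finite and labelled. Height counts edges, and $|t|$ is the number of nodes. We write $s\le t$ if there is an injection from $s$ to $t$ that preserves the root, parents and labels. For multisets over a quasi-order, $M\le M'$ means that some injection sends each element of $M$ to an element of $M'$ above it.

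A sequence is *bad* if $x_i\not\le x_j$ whenever $i<j$. A *well-quasi-order* (wqo) has no infinite bad sequence. Trees of bounded height over finitely many labels form a wqo [12].

A graph $H$ is a *minor* of $G$ if its vertices can be assigned disjoint connected *branch sets* in $G$, with adjacent vertices receiving adjacent sets.

**Ordinals.** All ordinals are below $\varepsilon_0$. We write $\oplus$ for natural sum, and $\|\alpha\|$ for the largest coefficient anywhere in the hereditary Cantor normal form of $\alpha$. For a strictly increasing $g$ with $g(n)>n$, the Hardy functions are
$$g^0(n)=n,\qquad g^{\alpha+1}(n)=g^\alpha(g(n)),\qquad g^\lambda(n)=g^{\lambda(n)}(n),$$
with the standard fundamental sequences. The classes $\mathbf F_\alpha$ and their reductions are those of [21]. They are closed under complement.

**Fact 3.1** (Schmitz [20, 21]).

1. If $\|\alpha\|\le n$, a sequence $\alpha_0>\alpha_1>\cdots$ below $\alpha$ with $\|\alpha_i\|\le g^i(n)$ has at most $g^\alpha(n)$ terms.
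2. If $\beta\ge\omega$ and $g,p$ are primitive recursive, a problem decidable in time elementary in $g^{\omega^\beta}(p(n))$ belongs to $\mathbf F_\beta$.

## 4 Parameterized Programs and Rank

### 4.1 Programs over Topologies

Fix a finite vocabulary whose function symbols are unary. Predicates may have any arity, and constants are treated as constant functions. This covers the stars, rings and forests of [6].

A *topology* is a nonempty structure over this vocabulary, finite or infinite. The *neighbourhood* $N(v)$ is the set of nodes generated by $v$. A *family* $\mathcal T$ is any nonempty class of topologies.

**Definition 4.1** (Boolean Program). A program has a finite set of locations, including distinct $l_{\rm init}$ and $l_{\rm err}$, a finite set of values including $0$, and finitely many commands. A command consists of a source location, a target location, a quantifier-free guard $\gamma(x)$, and a list of triples $(t_i(x),d_i,d_i')$, each containing a term and two values.

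A *state* assigns a location and a value to every node. Initially these are $l_{\rm init}$ and $0$. Node $v$ may execute a command if it is at the source location, $\gamma(v)$ holds, and each $t_i(v)$ has value $d_i$. We also require $d_i'=d_j'$ whenever $t_i(v)=t_j(v)$. In one step, $v$ moves to the target location and each $t_i(v)$ receives $d_i'$.

These are the Boolean programs of [6, §6.5], with guards selecting the code for each kind of neighbourhood. A program is *safe* on $\mathcal T$ if no run on any member brings a node to $l_{\rm err}$. The problem $\mathrm{Safety}(\mathcal T)$ asks whether a given program is safe. The family is fixed, and the input lists its values explicitly.

### 4.2 The Classification

The *link graph* of a topology has an edge $\{v,f(v)\}$ for each function symbol $f$ and node $v\ne f(v)$.

**Definition 4.2** (Rank). A family has rank $\infty$ if its link graphs contain arbitrarily long paths. Otherwise its rank is the largest $k$ such that every tree of height $k$ is a minor of some link graph of the family.

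Stars have rank 1, and rings have rank $\infty$.

**Theorem 4.3** (Classification). *Let $\mathcal T$ have rank $k$. Then $\mathrm{Safety}(\mathcal T)$ is*

- *in P if $k=0$;*
- *EXPSPACE-complete if $k=1$;*
- *$\mathbf F_{\omega\cdot2}$-complete if $k=2$;*
- *$\mathbf F_{\Omega_{k-1}}$-complete if $3\le k<\infty$;*
- *undecidable if $k=\infty$.*

The theorem follows from Proposition 5.2 and Theorems 5.3 and 7.4. For finite rank, the algorithm uses finitely many templates that depend on $\mathcal T$. We prove that they exist, but do not claim that they can be computed from an arbitrary description of $\mathcal T$.

## 5 From Topologies to Trees

### 5.1 Tree Systems

**Definition 5.1** (Tree System). A *tree system of height $k$* has a finite set $\Lambda$ of labels, an initial and a final label, and finitely many rules of two forms:
$$\lambda_0\cdots\lambda_i\to\lambda_0'\cdots\lambda_i'\quad(i\le k),\qquad \lambda_0\cdots\lambda_i\to\lambda_0'\cdots\lambda_i'\lambda_{i+1}'\quad(i<k).$$
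A rule applies to a path from the root labelled $\lambda_0\cdots\lambda_i$, and relabels it. A rule of the second form also attaches a new leaf labelled $\lambda'_{i+1}$ to the end of the path. The problem $\mathrm{Cov}(k)$ asks whether a tree with the final root label is reachable from a single node with the initial label.

$\mathrm{Cov}(0)$ is graph reachability. The following are published results in this notation.

**Proposition 5.2** (Known Bounds).

1. *$\mathrm{Cov}(1)$ is EXPSPACE-complete* [16, 19].
2. *$\mathrm{Cov}(2)$ is $\mathbf F_{\omega\cdot2}$-complete* [15].
3. *$\mathrm{Cov}(k)$ is $\mathbf F_{\Omega_{k-1}}$-hard for $k\ge3$* [7].

**Theorem 5.3** (Reduction to Trees). *If $\mathcal T$ has finite rank $k$, the complement of $\mathrm{Safety}(\mathcal T)$ and $\mathrm{Cov}(k)$ reduce to each other in polynomial time. If the rank is infinite, $\mathrm{Safety}(\mathcal T)$ is undecidable.*

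The next two subsections prepare the two directions.

### 5.2 Building Trees inside a Topology

A *walker* is a nondeterministic finite-state device on a graph. It starts at any vertex, which becomes the root of its *territory*. The territory is a tree whose vertices carry symbols from a finite alphabet.

In one step, the walker reads and rewrites its state and the current symbol. It then stays, moves to the parent, moves to some child, or *claims* a neighbour outside the territory. A claimed vertex becomes a blank child, and the walker moves there. The walker accepts by entering an accepting state.

**Lemma 5.4** (Walkers). *From a walker one can compute, in polynomial time, a Boolean program that is unsafe on a topology exactly when the walker has an accepting run on its link graph.*

A walker can use a long path as a tape, or a tree minor as a configuration of a tree system. This gives the lower bounds.

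### 5.3 Finitely Many Limits

Suppose that no link graph of $\mathcal T$ has a path with more than $p$ vertices. Every element of $N(v)$ is then reached from $v$ by fewer than $p$ function applications, so neighbourhoods have bounded size.

The *colour* of $v$ is the isomorphism type of $(N(v),v)$. There are finitely many colours, each definable by a quantifier-free formula, and the colour of $v$ determines all guards at $v$.

A *piece* is a finite nonempty subset of a member of $\mathcal T$ that is closed under the functions. We retain only its functions and colours. Programs run on pieces, and runs are preserved by embeddings of pieces. An error run restricts to the piece generated by its acting nodes, and further to the connected component of the failing node. Thus a program is unsafe exactly when it is unsafe on a connected piece.

A *block tree* of a piece partitions it into blocks, arranged as a tree, such that:

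1. every block is connected in the link graph and, unless it is the root, adjacent to its parent block;
2. the union of a block and its ancestors is closed under the functions.

**Lemma 5.5** (Block Trees). *Every connected piece has a block tree of height less than $p$ in which each block is contained in a neighbourhood.*

Fix such a tree for each connected piece, and number the nodes within each block. Label a block by the colours of its nodes and the addresses of their function values. An address consists of a depth along the branch and a number within that block. There are finitely many labels, and an embedding of labelled block trees induces an embedding of pieces.

Let $\mathcal D$ be the set of trees that embed into these block trees. Each member of $\mathcal D$ describes a piece, by condition 2, and is a minor of a link graph, by condition 1.

A *template* is a tree with some edges starred. Its *unfolding* recursively replaces each starred edge, together with the subtree below it, by countably many copies.

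**Lemma 5.6** (Templates). *If $\mathcal T$ has finite rank $k$, there are finitely many templates such that $\mathcal D$ consists exactly of the finite trees that embed into one of their unfoldings. Each template has at most $k$ starred edges on any branch.*

The unfoldings play the role of the limit structure in [6]. Contracting their unstarred edges produces the trees of height at most $k$ needed for Theorem 5.3.

## 6 Completeness of Ashcroft Invariants

An *Ashcroft invariant* [6, §6.1] is a sentence $\forall u_1\ldots u_w.\,\varphi$, where $\varphi$ is quantifier-free and may use the vocabulary and the location and value of any term. On every member of $\mathcal T$, it must hold initially, be preserved by every step, and exclude $l_{\rm err}$.

**Theorem 6.1** (Completeness). *Every Boolean program that is safe on $\mathcal T$ has an Ashcroft invariant if and only if $\mathcal T$ has finite rank.*

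For finite rank, the invariant excludes finitely many pieces from which an error can be reached. For infinite rank, a parity check along a long path defeats every invariant, whatever additional predicates the topologies provide.

## 7 Verification with Well-Structured Threads

### 7.1 Networks

**Definition 7.1** (Network). A *network* has a finite set $Q$ of controller states, with a target $q_f$, and a quasi-ordered set $X$ of thread states. Each $x\in X$ has a size $|x|\in\mathbb N$, with finitely many states of each size. There are finitely many rules $(q,\to_r,q')$, where $\to_r$ is a relation on $X$. For some constant $c\ge1$, we require:

- **(M)** If $x\to_r y$ and $x\le x'$, then $x'\to_r y'$ for some $y'\ge y$.
- **(B)** If $x\to_r y$ and $z\le y$, then $x'\to_r y'$ for some $x'\le x$ and $y'\ge z$ with $|x'|\le|z|+c$. Moreover, every state lies above a state of size at most $c$.

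A *configuration* is a pair $(q,M)$, where $M$ is a finite multiset over $X$. Configurations are comparable when their controller states agree and their multisets are comparable.

A *supply* is a downward-closed set $S\subseteq X$. An *$S$-step* applies a rule to the controller and one thread. That thread is either in $M$ or is a new thread starting in any state of $S$.

Let $\operatorname{dist}_S(C)$ be the least number of $S$-steps from $C$ to controller state $q_f$. Let $\operatorname{diam}(S)$ be the supremum of the finite values of $\operatorname{dist}_S$. Finally, put
$$X_i=\{x\in X:|x|\le2ci\}.$$

**Theorem 7.2** (Rackoff Bound for Networks). *Let $S$ be a supply and let $d\le\operatorname{diam}(S)$ be an integer. For each $i$ with $|Q|\le i\le d$, there are*

- *a thread state $t_i\in X_i\setminus S$,*
- *a number $N_i\le i\,|X_i|$, and*
- *a configuration $C_i$ with at most $N_i$ threads, all in $X_i$,*

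*such that for all $i<j$,*
$$t_i\not\le t_j\qquad\text{or}\qquad\bigl(N_i=N_j\ \text{ and }\ C_i\not\le C_j\bigr).$$

The point is that the numbers $N_i$ agree whenever configurations have to be compared. Those comparisons can therefore be made between tuples of equal length.

Intuitively, a configuration with many threads outside the supply behaves as though the supply were larger. If all larger supplies give short runs, configurations far from the target must have few threads outside the supply. Rackoff [19] uses such an induction over finitely many counters. Here there are infinite increasing chains of supplies, and the main issue is to choose the larger supplies so that the induction ends with controlled sizes.

### 7.2 The Upper Bounds

We need a bound on bad sequences of trees. Bounds at this level are due to [3]; we prove the form that we use.

**Lemma 7.3** (Bad Sequences of Trees). *Fix $h\ge1$ and an elementary function $E$. There is a primitive recursive $g$ such that every bad sequence $x_0,x_1,\ldots$ of trees of height at most $h$ over $n$ labels, with $|x_i|\le E(n+i)$, has at most $g^{\Omega_{h+1}}(g(n))$ terms.*

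A tree system of height $k$ is a network whose threads have height $k-1$. When $k-1\ge2$, a tuple of such threads can be coded in *one* tree of height $k-1$, by recording positions with extra leaves. Theorem 7.2 then produces a bad sequence one level below the configurations.

**Theorem 7.4** (Exact Complexity of Tree Systems). *For every $k\ge3$, $\mathrm{Cov}(k)$ is $\mathbf F_{\Omega_{k-1}}$-complete. The same holds for coverability in nested counter systems of order $k$.*

For $k=2$ there is no room for the extra leaves, and the complexity is indeed higher than $\mathbf F_{\Omega_1}$. Words, on the other hand, can code tuples with separators.

**Corollary 7.5** (Lossy Channel Threads). *Consider a finite-state controller that synchronizes with one thread at a time, out of unboundedly many identical threads with private lossy FIFO channels. Reachability of a controller state is $\mathbf F_{\omega^\omega}$-complete.*

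## 8 Related Work

**Parameterized Verification over Topologies.** The program model, limit structures and generalized Ashcroft invariants come from Cheng and Farzan [6]. For unary function symbols, Theorem 4.3 replaces their sufficient conditions for Boolean programs by an exact one. Hoenicke, Majumdar and Podelski [13] study Ashcroft invariants on stars. Delpy, Muscholl and Sutre [8] study the complexity of safety on tree topologies. Our theorem does not cover models in which unlinked nodes synchronize according to a relation, such as rendezvous on dense graphs [1] or Petri nets with data [14]. Nor does it cover function symbols of higher arity.

**Bounded Paths.** Bounded path length is a familiar source of well-quasi-orders [10]. It gives decidability for depth-bounded processes [18] and ad hoc networks [9], so the qualitative boundary in Theorem 4.3 has clear precedents. Our templates follow the replicated limit configurations of Wies, Zufferey and Henzinger [23]. Grading graph classes by the height of their tree minors goes back to Blumensath and Courcelle [4].

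**Complexity of Well-Structured Systems.** Nested counter systems descend from nested Petri nets [17], and their previous bounds are in [3, 7]. The closest precursor of Theorem 7.2 is the analysis of $\nu$-Petri nets by Lazić and Schmitz [15]. They use a monotonicity property of the replicated parts of ideals, for threads that are vectors of counters. Our supplies play the role of those replicated parts. The argument combines this idea with Rackoff's induction [19], and needs only (M) and (B). Lemma 7.3 uses the method of residuals and reflections from [22].

## A Proofs

### A.1 Proofs from Section 5

**Proof of Proposition 5.2.** A tree system can execute a finite procedure without interference by keeping a program counter in the root label. It keeps a pointer to a node by marking its label. It deletes a subtree by giving its root a label that no rule reads. It can therefore build a given initial tree. It can also test whether a given target embeds, by traversing the target depth first and marking a new matching node at each step.

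Nested counter systems of order $k$ work on trees of height at most $k$. They differ from tree systems only in allowing deletion, attachment of a path in one step, and arbitrary initial and target trees. The two coverability problems are thus equivalent in polynomial time. Decker and Thoma [7] prove $\mathbf F_{\Omega_h}$-hardness for order $h+1$, where $h\ge2$, which is item 3.

For height 1, counting leaves by label gives a vector addition system with states. Conversely, increments attach leaves and decrements delete them. Item 1 is the theorem of Lipton and Rackoff.

For item 2, a configuration of a $\nu$-Petri net is a multiset of vectors of token counts, one for each name. A transition removes and adds tokens for several distinct names, and may create fresh names. Coverability under the multiset order is $\mathbf F_{\omega\cdot2}$-complete [15].

To simulate a net, represent names by children of the root and tokens by leaves. A transition marks distinct names, updates their leaves, creates the fresh names and removes the marks. Conversely, represent the root and each of its children by a name holding a token for its label. Represent each leaf at depth 2 by a token of its parent's name, using separate places for different depths. Each rule is then one transition. ∎

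**Proof of Lemma 5.4.** The value $0$ means *unclaimed*. Every other value of a node $v$ contains:

- a symbol;
- either a walker state, called the *token*, or no token;
- for each function symbol $f$, a record that is empty or says that $f(v)$ is the parent or a child of $v$.

An unclaimed node may start a territory by taking a token in the initial state. A stationary move is a command on $x$ alone.

A move along $\{v,f(v)\}$ is executed by $v$, using the terms $x,f(x)$ and the guard $f(x)\ne x$. There are commands for both directions, so the token may be at either end. A move to a parent or child checks the record of $v$ for $f$. A claim checks that the destination has value $0$, and sets that record. A node holding an accepting token moves to $l_{\rm err}$, and all other commands stay at $l_{\rm init}$. Since the vocabulary is fixed, the program has polynomial size.

Several territories may be started. Only unclaimed nodes can be claimed, and records are set only by claims. The territories therefore remain disjoint trees with one token each, and the moves of each token form a run of the walker. Conversely, any run of the walker is reproduced by starting one territory. ∎

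**Proof of Lemma 5.5.** We recurse on a closed set $A$ and a connected component $K$ of its complement in the piece. Initially $A$ is empty. Choose $r\in K$, adjacent to the previous block if there is one, and take $B=N(r)\setminus A$ as the next block.

Since $A$ is closed, a sequence of function applications from $r$ to a node of $B$ never enters $A$. Hence $B$ is connected and contained in $K$. Also, $A\cup B=A\cup N(r)$ is closed.

Recurse on $A\cup B$ and each component of $K\setminus B$. Each such component is adjacent to $B$, because $K$ is connected. Both conditions on block trees follow. A branch with $j$ blocks gives a path with at least $j$ vertices, so the height is less than $p$. ∎

**Proof of Lemma 5.6.** Among trees of height less than $p$ over our label set, $\mathcal D$ is downward closed. By well-quasi-ordering, there are finitely many minimal trees outside it. Let $N\ge1$ bound their sizes.

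Define a template $\operatorname{red}(t)$ recursively. Keep the root label and reduce each child subtree. If a template occurs at least $N$ times among the results, keep one copy on a starred edge. Keep all other results on unstarred edges. By induction on height, only finitely many templates arise, and $t$ embeds into the unfolding of $\operatorname{red}(t)$.

Conversely, if $|s|\le N$ and $s$ embeds into that unfolding, then $s\le t$. Indeed, the root of $s$ has fewer than $N$ children. Each starred template was produced by at least $N$ children of the root of $t$. We can therefore assign the children of $s$ to distinct children of $t$ with the required reductions, and apply induction.

For $t\in\mathcal D$, it follows that no minimal nonmember embeds into the unfolding of $\operatorname{red}(t)$. Every finite tree embedding into it thus belongs to $\mathcal D$. The templates $\operatorname{red}(t)$ for $t\in\mathcal D$ give the required description.

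Suppose one has $j$ starred edges on a branch. Contracting the unstarred edges of its unfolding gives a tree containing the infinitely branching tree of height $j$. Every finite tree of height $j$ is then a minor of a member of $\mathcal D$, and hence of a link graph. Therefore $j\le k$. ∎

**Proof of Theorem 5.3.**

*Infinite rank.* Given a Turing machine with a one-way infinite tape, construct a walker that claims only from childless vertices, recording this information in the symbols. Its territory is a path, which it uses as the tape. If the machine halts on empty input, the walker accepts on any sufficiently long path. Otherwise it never accepts. Apply Lemma 5.4.

*From tree systems to programs.* Let the rank be $k$. We simulate a tree system of height $k$ by a walker. Each vertex of the territory is either a *head*, carrying a label, or a *relay*. The root is a specially marked head. Contracting every relay into its nearest head ancestor gives the simulated tree.

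To apply a rule, the walker starts at the root. It checks and rewrites the label of a head, then descends through zero or more relays to the next head, and repeats. To attach a leaf, it descends from the last head through relays, claims zero or more new relays, and claims a head. It then returns to the root. It accepts between two rules if the root label is final. Every accepting run thus gives an accepting run of the tree system.

Conversely, let an accepting run of the tree system end in $\tau$. All its intermediate trees are, up to labels, subtrees of $\tau$. By the definition of rank, $\tau$ is a minor of some link graph.

For each nonroot node of $\tau$, choose an edge into its branch set from its parent's branch set, and make the endpoint its head. Choose any head in the root branch set. Take a spanning tree of each branch set, rooted at its head. The walker follows the run by claiming vertices along these trees and connecting edges as needed. Lemma 5.4 completes the reduction.

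*From programs to tree systems.* By Lemma 5.6, a program is unsafe exactly when it is unsafe on the structure described by one of finitely many unfoldings.

Contract the unstarred edges of an unfolding, merging the corresponding blocks into *clusters*. The clusters form a tree of height at most $k$. They have bounded size and finitely many kinds, namely the nodes of the contracted template. Each cluster has infinitely many children of each permitted kind. The union of a cluster and its ancestors is closed under the functions.

Let a label consist of a cluster kind and the locations and values of its nodes. The first rule chooses a template and initializes its root cluster. Further rules attach a cluster of a permitted kind in its initial state.

A command executed in a cluster accesses only that cluster and its ancestors. It is therefore expressed by relabelling rules, with its guard evaluated on the known colours. Finally, a rule makes the root label final when it finds a node at $l_{\rm err}$ on a path from the root.

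A finite run uses finitely many clusters, so this system accepts exactly when the program is unsafe. The templates, the cluster sizes and $k$ are constants. Hence there are polynomially many labels and rules, and they can be computed in polynomial time. ∎

### A.2 Proofs from Section 6

**Proof of Theorem 6.1.**

*Finite rank.* Fix a safe program. Call a piece equipped with a state *doomed* if some run inside it reaches $l_{\rm err}$. Every doomed piece has a doomed connected component.

Add the states of nodes to the labels of block trees. This shows that connected pieces with states form a wqo under embedding. There is thus a finite set of doomed connected pieces such that every doomed piece embeds one of them.

Let $\Phi$ say that none of these embeds into the current state. It is a universal sentence, since colours are quantifier-free definable. It holds exactly when the state contains no doomed piece.

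Safety implies that $\Phi$ holds initially. If $v$ is at $l_{\rm err}$, then $N(v)$ is doomed, so $\Phi$ excludes errors. Finally, if a piece $K$ is doomed after a step by $v$, then $K\cup N(v)$ was doomed before that step. Hence $\Phi$ is preserved.

*Infinite rank.* Consider a walker that builds a path, writes a freely chosen bit at every vertex, and stores their sum modulo 2. At some point it turns around and returns to the root, adding every bit again. It accepts if the result is nonzero. It never accepts, so its program from Lemma 5.4 is safe.

Suppose this program has an invariant $\forall\bar u.\,\varphi$. Each instance of $\varphi$ reads the state of at most $r$ nodes, for some $r$. Choose a path with more than $r$ vertices in a link graph. Consider the state in which one walker has built this whole path and is about to turn, but its stored sum is wrong.

An error is reachable from this state, so some instance of $\varphi$ is false in it. Flip the bit of a path vertex that this instance does not read. The new state is reachable from the initial state and falsifies the same instance, a contradiction. ∎

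### A.3 Proofs from Section 7

We begin with four observations about any supply $S$.

- **(O1)** If $C\le C'$, then $\operatorname{dist}_S(C')\le\operatorname{dist}_S(C)$. This follows from (M).
- **(O2)** Removing threads whose states lie in $S$ does not change the distance. They can be introduced as new threads when first needed.
- **(O3)** If $\operatorname{dist}_S$ takes a finite value $n$, it takes all smaller values, along a shortest run.
- **(O4)** If $C$ reaches $q_f$ in $n$ $S$-steps, then so does some $C'\le C$, by a run in which the starting state of every thread, old or new, lies in $X_n$.

For (O4), discard the threads that never move. Consider a remaining thread that makes $j\le n$ moves. Choose a state of size at most $c$ below its final state, and apply (B) backwards $j$ times. This gives a state below its starting state, of size at most $c(j+1)\le2cn$. By (M), it can execute the same sequence of rules. For a new thread, the smaller state still belongs to $S$.

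By (O2), $\operatorname{dist}_X$ depends only on the controller state. By (O3), therefore,
$$\operatorname{diam}(X)<|Q|.\tag{1}$$

Define the *$m$-hull* of a supply by
$$S^{[m]}=X\setminus{\uparrow}(X_m\setminus S),$$
where $\uparrow$ denotes upward closure. It is a supply containing $S$, and it agrees with $S$ on $X_m$. For fixed $m$ there are only finitely many $m$-hulls.

**Lemma A.1.** *If $\operatorname{diam}(S^{[m]})\le m$, then $\operatorname{diam}(S)\le m$.*

*Proof.* If $\operatorname{dist}_S(C)$ is finite, then so is the distance for the larger supply $S^{[m]}$, and that distance is at most $m$. By (O4), there is such a run from some $C'\le C$ whose new threads start in $S^{[m]}\cap X_m\subseteq S$. It is an $S$-run, and (O1) gives $\operatorname{dist}_S(C)\le m$. ∎

**Proof of Theorem 7.2.** We use strong induction on $d$, for all supplies at once. There is nothing to prove if $d<|Q|$, so assume $d\ge|Q|$.

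*Choosing a maximal supply.* Consider the supplies containing $S$ whose diameter is at least $d$. By Lemma A.1, the $(d-1)$-hull of each of them is again in this collection. There are finitely many such hulls, so the collection has a maximal member $S^*$. By (1), $S^*\ne X$.

Every supply strictly containing $S^*$ has diameter less than $d$. Let $m<d$ be the largest of these diameters, attained by a supply $R$.

The $m$-hull of $S^*$ equals $S^*$. Otherwise it would have diameter at most $m$, and Lemma A.1 would give $\operatorname{diam}(S^*)\le m$. Consequently,
$$X\setminus S^*={\uparrow}G,\qquad\text{where }G=X_m\setminus S^*.\tag{2}$$
Since $R$ is downward closed and strictly contains $S^*$, we can choose $t\in G\cap R$.

*Indices up to $m$.* Apply the induction hypothesis to $R$ and $m$. It supplies $t_i,N_i,C_i$ for $|Q|\le i\le m$. These $t_i$ lie outside $R$, and hence outside $S$. As $t\in R$ and $R$ is downward closed,
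$$t_i\not\le t\qquad(|Q|\le i\le m).\tag{3}$$

*The remaining indices.* For $m<i\le d$ with $i\ge|Q|$, put $t_i=t$ and $N_i=m|X_m|$. These meet the required bounds. By (O2) and (O3), choose a configuration $D_i$ with $\operatorname{dist}_{S^*}(D_i)=i$ and no threads in $S^*$.

We claim that $D_i$ has at most $N_i$ threads. Otherwise, by (2) and the pigeonhole principle, some $z\in G$ lies below more than $m$ of them. Let $R'$ be the supply obtained by adding $z$ and all states below it to $S^*$. It strictly contains $S^*$, so its diameter is at most $m$. Thus $D_i$ has an $R'$-run to $q_f$ of length at most $m$.

This run involves at most $m$ threads in total. Each new thread starting below $z$ can therefore be replaced by a distinct, otherwise unused thread of $D_i$ above $z$. By (M), we obtain an $S^*$-run of length at most $m<i$. This contradiction proves the claim.

By (O4), choose $C_i\le D_i$ with all threads in $X_i$ and $\operatorname{dist}_{S^*}(C_i)\le i$. It has at most $N_i$ threads, and by (O1) its distance is exactly $i$.

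Now let $i<j$. If $j\le m$, the required alternative holds by induction. If $i\le m<j$, it holds by (3). If $m<i$, then $N_i=N_j$, and $C_i\le C_j$ would imply $j\le i$ by (O1). ∎

**Proof of Lemma 7.3.** A *shape* is an unlabelled tree. For a shape $s$ with child subtrees $s_1,\ldots,s_r$, define
$$Y_s=\mathbb M(Y_{s_1})\times\cdots\times\mathbb M(Y_{s_r}),\qquad o(s)=\omega^{o(s_1)\oplus\cdots\oplus o(s_r)}.$$
Here $\mathbb M$ denotes finite multisets, and products are ordered componentwise. If $r=0$, then $Y_s$ is a singleton and $o(s)=1$. The size of an element of $Y_s$ is one plus the sizes of all members of its multisets. A shape of height at most $h$ has $o(s)<\Omega_{h+1}$.

For a list $L$ of shapes, let $Y_L$ be the disjoint union of their orders, $o(L)$ the natural sum of their ordinals, and $|L|$ their total number of nodes. A *reflection* is a map $f$ such that $f(y)\le f(y')$ implies $y\le y'$, and $|f(y)|\le|y|$.

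*Claim.* Let $s$ have height at most $h$, and let $x\in Y_s$. There is a reflection from $\{y\in Y_s:x\not\le y\}$ into some $Y_L$, where $|L|\le|s|(2|x|)^{3h}$ and every $u\in L$ has height at most $h$ and $o(u)<o(s)$.

We prove this by induction on $h$. If $s$ has no children, take $L$ empty. Otherwise write $x=(M_1,\ldots,M_r)$, and let $y=(M_1',\ldots,M_r')$ satisfy $x\not\le y$.

For some $a$, we have $M_a\not\le M_a'$. Let $e$ be the number of elements of $M_a$. If each of them were below at least $e$ elements of $M_a'$, a greedy choice would give an embedding. So some $z\in M_a$ is below exactly $j<e$ elements of $M_a'$. Fix such a triple $(a,z,j)$ for each $y$. There are at most $|x|^2$ possible triples.

For each triple, let $L_z$ be the list given by induction for $s_a$ and $z$. Form a shape $u$ from $s$ by removing the child $s_a$ and adding as children:

- the shapes in $L_z$;
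- $j$ copies of each child subtree of $s_a$.

Map $y$ into $Y_u$ as follows. Keep the multisets $M_b'$ for $b\ne a$. Each of the $j$ elements of $M_a'$ above $z$ is a tuple of multisets indexed by the children of $s_a$; store it in one group of copies. Send the other elements of $M_a'$ through the reflection into $Y_{L_z}$, and sort them by summand.

An inequality between two images for the same triple yields an inequality between the originals, and sizes do not increase. All added children have ordinal below $o(s_a)$, which is a power of $\omega$. Hence $o(u)<o(s)$. The height of $u$ is at most $h$. Taking one shape for each triple gives
$$|L|\le|x|^2\,|s|\bigl(|x|+(2|x|)^{3h-3}\big)\le|s|(2|x|)^{3h},$$
which proves the claim.

Trees of height at most $h$ over $n$ labels form the order $Y_{L_0}$, where $L_0$ consists of $n$ complete $n$-ary shapes of height $h$. Given the bad sequence, we maintain a list $L_i$ and a reflection
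$$f_i:\{y:x_j\not\le y\text{ for all }j<i\}\longrightarrow Y_{L_i}.$$
The element $x_i$ lies in the domain. Say that $f_i(x_i)\in Y_u$. If $x_i\not\le y$, then $f_i(x_i)\not\le f_i(y)$. We can therefore apply the claim to $u$ and $f_i(x_i)$, replace $u$ by the resulting list, and compose the reflections on that summand.

Since $o(u)$ is a power of $\omega$, we obtain
$$o(L_{i+1})<o(L_i)<\Omega_{h+1},\qquad |L_{i+1}|\le|L_i|\bigl(1+(2|x_i|)^{3h}\bigr).$$
Thus $\|o(L_i)\|\le|L_i|\le E'(n+i)$ for an elementary $E'$. Choose a strictly increasing primitive recursive $g\ge E'$ with $g(n)>n$. Then $E'(n+i)\le g^i(g(n))$, and Fact 3.1(1) gives the bound. ∎

**Proof of Theorem 7.4.** Hardness and the equivalence with nested counter systems were covered in Proposition 5.2. For the upper bound, put $h=k-1\ge2$.

*The network.* Let $Q=\Lambda$, with the final label as target. Let $X$ be the trees of height at most $h$ over $\Lambda\cup\{\bot\}$. The supply $S$ contains only the single node labelled $\bot$.

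A rule whose left side extends below the root acts on the controller and on one thread, by applying the rest of the rule to that thread. A rule whose left side is just the root uses a thread with root label $\bot$. It keeps that label, or changes it to the label of the new leaf. Ignoring unused $\bot$ threads, runs of the tree system correspond step by step to $S$-runs.

Condition (M) holds because embeddings preserve paths from the root. For (B), suppose $x\to_r y$ and $z\le y$. Keep in $x$ only the rule's path and those nodes of the image of $z$ that already exist in $x$. This subtree has at most $|z|+k$ nodes, and applying the rule gives a tree above $z$. Every tree also lies above its root. So (B) holds with $c=k$.

*A bad sequence of height $h$.* Take any integer $d\le\operatorname{diam}(S)$, and obtain $t_i,N_i,C_i$ from Theorem 7.2. Write $C_i$ as a tuple $(z_0,\ldots,z_{N_i})$ of trees. Here $z_0$ is a single node carrying the controller state. The threads follow, and the remaining positions contain single nodes with a new padding label.

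Construct a tree $x_i$ by starting with $t_i$. For each position $\ell\in\{0,\ldots,N_i\}$, attach to its root:

- a copy of every child subtree of $z_\ell$, with its top label $\lambda$ replaced by a new label $\lambda'$;
- one node labelled $\lambda''$, where $\lambda$ is the root label of $z_\ell$.

Give each of these new children of the root $\ell$ extra leaves labelled $\mathsf a$ and $N_i-\ell$ extra leaves labelled $\mathsf b$. Both labels are new. Since $h\ge2$, the resulting tree has height at most $h$.

Suppose $x_i\le x_j$. Unprimed children must map to unprimed children, so $t_i\le t_j$. If also $N_i=N_j$, a child tagged with position $\ell$ can map only to a child with the same position, since neither leaf count may decrease. The tuples then embed componentwise, and so $C_i\le C_j$.

By Theorem 7.2, the sequence $(x_i)_{|\Lambda|\le i\le d}$ is therefore bad. It uses $O(|\Lambda|)$ labels. Since $i\ge|\Lambda|$, the numbers $|X_i|$, $N_i$ and $|x_i|$ are bounded by an elementary function of $i$. Lemma 7.3 now gives
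$$\operatorname{diam}(S)\le|\Lambda|+g^{\Omega_k}(p(|\Lambda|))\tag{4}$$
for primitive recursive $g$ and $p$ that depend only on $k$.

*The algorithm.* For $i=0,1,\ldots$, compute the minimal trees from which the final root label can be reached in at most $i$ steps. They have at most $1+ki$ nodes, so exhaustive search finds them. Stop when their upward closure no longer grows, and test whether it contains the initial tree.

There are at most $\operatorname{diam}(S)+2$ rounds. The running time is thus elementary in the input size and the bound (4). Since $\Omega_k=\omega^{\Omega_{k-1}}$, Fact 3.1(2) places the problem in $\mathbf F_{\Omega_{k-1}}$. ∎

**Proof of Corollary 7.5.** Reachability for one lossy channel machine is already $\mathbf F_{\omega^\omega}$-hard [5].

For the upper bound, a thread state is a location together with channel contents. Order these by equality of locations and the subword order on each channel. The size is the total length of the contents. Allowing losses before and after each operation gives (M). Condition (B) holds with $c=1$, since undoing an operation requires at most one more letter. The supply consists of the initial thread state, with empty channels.

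Write each thread state as its location followed by its channel contents, with separators between channels. Code the data from Theorem 7.2 by the word
$$t_i\;\$\;q_i\;\#\;z_1\;\#\cdots\#\;z_{N_i},$$
where $q_i$ is the controller state of $C_i$, and the $z_\ell$ are its threads followed by padding letters.

A subword embedding between two codes matches their unique symbols $\$$, and so gives $t_i\le t_j$. If $N_i=N_j$, it also matches all the symbols $\#$ in order, and so gives $C_i\le C_j$. The codes thus form a bad sequence, with elementary growth, over an alphabet of size linear in the input.

For words under the subword order, the length function theorem of [22] gives the bound of Lemma 7.3 with ordinal $\omega^{\omega^\omega}$. The backward algorithm above and Fact 3.1(2) then give membership in $\mathbf F_{\omega^\omega}$. ∎
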